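\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Witt}{\mathbb{W}}
\newcommand{\Tits}{\mathcal{T}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pig}{\pi_1^{\mathrm{geo}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\renewcommand{\labelenumi}{\roman{enumi})}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
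\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title{On groups of Lie type as Galois groups of \'etale covers\\ of the affine line over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Abhyankar's arithmetic conjecture for the affine line over a fixed finite field $\F_q$ for infinitely many simple groups with any given root system and any given characteristic $\ell\nmid q$. We assume that $q$ is prime to the order of the Weyl group and, for some root systems, that $q\equiv1 \bmod 4$. For example, if $p>7$ and $\ell\neq p$, then for infinitely many $k$ the group $E_8(\ell^k)$ is the Galois group of a geometrically connected \'etale cover of $\A^1_{\F_p}$. The covers come from automorphic representations that ramify at a single place and have large residual image at every prime $\ell\ne p$.
\end{abstract}

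\section*{Introduction}

Let $q$ be a power of a prime $p$. A finite group is \emph{quasi-$p$} if it is generated by its Sylow $p$-subgroups. By a theorem of Raynaud \cite{Ray}, conjectured by Abhyankar, these groups are exactly the Galois groups of connected \'etale covers of the affine line over $\overline{\F}_p$. Each cover is defined over a finite field, but that field depends on the group. Abhyankar's \emph{arithmetic conjecture} \cite[\S16]{Abh} predicts that, for every $q$, every extension of a cyclic group by a quasi-$p$ group is the Galois group of an extension of $\F_q(t)$ ramified only at $\infty$ (see also \cite[\S5]{HOPS} and \cite[Conjecture 1.2]{EP}). In particular, every finite simple group of order divisible by $p$ should occur over $\F_p$.

Abhyankar's explicit equations give many classical groups of characteristic $p$. For odd $p$, the symmetric and alternating groups were completed by Bary-Soroker, Entin and Fehm \cite{BEF} and by Entin and Pirani \cite{EP}. For groups of Lie type of characteristic $\ell\neq p$, one can reduce modulo $\ell$ the Kloosterman sheaves of Deligne, Katz \cite{Ka} and Heinloth, Ng\^o and Yun \cite{HNY}, and remove the tame ramification by a Kummer cover. Those sheaves have coefficients in a number field that depends only on $q$. So once $q$, $\ell$ and the root system are fixed, they give only finitely many groups.

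Here we obtain infinitely many. Let $\Phi$ be an irreducible root system with Weyl group $W$, and suppose that $p\nmid|W|$. Consider the condition
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
q\equiv1\bmod 4,\quad\text{or $\Phi$ is one of}\\
A_{2m},\ B_{4m-1},\ B_{4m},\ D_{4m},\ D_{4m+1},\ G_2,\ F_4,\ E_6,\ E_8 .
\end{gathered}
\end{equation}
It always holds for $q=p^2$. Under \eqref{star} we prove that, for \emph{every} prime $\ell\neq p$ and infinitely many $k$, a simple group of type $\Phi$ over $\F_{\ell^k}$ is the Galois group of a regular extension of $\F_q(t)$ ramified only at $\infty$ (Theorem \ref{main}). The group is the Chevalley group $\Phi(\ell^k)$ if $-1\in W$ or if $\ell$ has odd order modulo $p$. In the other cases it is $\Phi(\ell^k)$ or ${}^2\Phi(\ell^k)$. Over the prime field $\F_p$ this covers $G_2(\ell^k)$ and $F_4(\ell^k)$ for $p>3$, and $E_8(\ell^k)$ for $p>7$. We also show that any given divisor $k$ of $p^j(p-1)/2$ occurs as the exponent for a set of primes $\ell$ of positive density (Theorem \ref{horiz}).

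These results do not settle the whole conjecture. For a given $\ell$ we cannot prescribe $k$, and we prove nothing when $p$ divides $|W|$.

Forcing a large image by a condition at one place is a method of Khare and Wintenberger \cite{KW}. It was applied to the inverse Galois problem over $\Q$ by Wiese \cite{Wi}, by Khare, Larsen and Savin \cite{KLS}, and by Dieulefait and Wiese \cite{DW}, who constructed modular forms without exceptional primes. In these papers the condition is tame and is placed at an auxiliary prime, which the affine line does not allow. We use a wild condition at $\infty$: wild inertia maps onto the $p^j$-torsion of a maximal torus, and tame inertia acts on the torus by a Coxeter element. Kloosterman sheaves have local monodromy of a similar shape, with wild inertia of exponent $p$ \cite{HNY}, and Coxeter elements are used to force irreducibility in \cite{BHKT}. Since the affine line has no tame covers, our condition puts a Coxeter element in the identity component of any subgroup of bounded complexity that contains the geometric image. No proper connected subgroup can contain both the torus and this element, so the theorem of Larsen and Pink \cite{LP} applies, uniformly in $\ell$.

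To produce such representations we use V. Lafforgue's parametrization \cite{Laf}. The control at $\infty$ rests on a theorem of Li-Huerta \cite{LH} and on a recent preprint of Cotner and Feng \cite{CF}. Section 1 states what we take from them.

\subsection*{Notation}
Let $H$ be the simply connected Chevalley group over $\Z$ with root system $\Phi$, of rank $r$ and Coxeter number $h$. Fix a pinning, with maximal torus $T$, and let $N$ be the normalizer of $T$, $Z$ the center, $H_\ad$ the adjoint group and $X=X^*(T)$. Put $f=[X:\Z\Phi]$. \emph{We always assume that $p\nmid|W|$.} Then $p\nmid 2hf$. The letter $\ell$ denotes a prime different from $p$, and $n>1$ denotes a power of $p$.

Let $C$ be the Chevalley involution, which inverts $T$ and sends $x_\alpha(a)$ to $x_{-\alpha}(-a)$ for $\alpha$ simple. For a power $Q$ of $\ell$ put $F_Q^+=\Fr_Q$ and $F_Q^-=\Fr_Q\circ C$, and let $H^\pm(Q)$ be the group of fixed points of $F^\pm_Q$ in $H(\overline{\F}_\ell)$. Thus $H^+(Q)=H(\F_Q)$. If $-1\in W$, then $H^-(Q)\cong H^+(Q)$. Otherwise $H^-(Q)$ is the twisted group of type ${}^2\Phi$. For large $Q$ these groups are quasi-simple.

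Put $K=\F_q(t)$. Let $\pi_1$ be the fundamental group of $\A^1_{\F_q}$ and $\pig$ its geometric subgroup. Let $D\supset I\supset P$ be the absolute Galois group of $K_\infty$, its inertia group and its wild inertia group. Finally, $G$ is the split adjoint group over $\F_q$ whose dual group is $H$.

\section{Cuspidal automorphic representations over $\F_q(t)$}

We recall the two results on Langlands parameters that will be needed. Both involve the semisimple parameter attached by Fargues and Scholze \cite{FS} to an irreducible smooth representation of $G(K_\infty)$. Fix an isomorphism $\iota:\C\simeq\overline{\Q}_\ell$.

\begin{theo}\label{laf}
Let $\Pi$ be a cuspidal automorphic representation of $G$ over $K$, unramified at all finite places. There is a continuous homomorphism
\[
\rho_{\Pi,\iota}:\pi_1\longrightarrow H(\overline{\Q}_\ell),
\]
defined over a finite extension of $\Q_\ell$, with the following properties.
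\begin{enumerate}
\item For each finite place $v$, the semisimple part of $\rho_{\Pi,\iota}(\Frob_v)$ is the Satake parameter of $\iota\Pi_v$.
\item The semisimplification of the restriction of $\rho_{\Pi,\iota}$ to the Weil group of $K_\infty$ is the Fargues--Scholze parameter of $\iota\Pi_\infty$.
\end{enumerate}
\end{theo}
\begin{proof}
Existence and i) are the main theorem of \cite{Laf}. Property ii) is \cite[Theorem A]{LH}.
\end{proof}

Let $S\subset G_{K_\infty}$ be an anisotropic maximal torus, split by a tame Galois extension $E/K_\infty$ with group $\Gamma$. We identify $X_*(S)$ with $X$, so that $\Gamma$ acts through a homomorphism $\psi:\Gamma\to W$. Let $x$ be the point of the building of $G(K_\infty)$ attached to $S$, let $G_{x,s}$ be the Moy--Prasad subgroups, and let $U_E^m$ be the higher unit groups of $E$.

A character $\theta$ of $S(K_\infty)$ of depth $s>0$ is represented on $S(K_\infty)_s$ by an element of $\Lie(S)^*$ of depth $-s$. The leading term of this element is a nonzero vector of $X^*(S)\otimes\overline{\F}_p$, defined up to a scalar. We call $\theta$ \emph{generic} if this vector has trivial stabilizer in $W$. This amounts to the conditions GE1 and GE2 of \cite{Yu}.

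\begin{theo}\label{toral}
To a generic character $\theta$ is attached an irreducible supercuspidal representation $\pi(S,\theta)$ of $G(K_\infty)$ with the following properties.
\begin{enumerate}
\item It is compactly induced from a finite-dimensional representation of $S(K_\infty)G_{x,s/2}$.
\item The restriction to $P$ of the Fargues--Scholze parameter of $\iota\pi(S,\theta)$ is conjugate to the composite of the reciprocity map $P\twoheadrightarrow U^1_E$ with $\iota\chi_\theta$, where
\[
\chi_\theta:U_E^1\longrightarrow T(\C)=\Hom(X,\C^\times),\qquad
\chi_\theta(u)(\lambda)=\theta\bigl(N_{E/K_\infty}\lambda(u)\bigr).
\]
\end{enumerate}
\end{theo}
\begin{proof}
The construction and i) are due to Adler \cite{Ad} and Yu \cite{Yu}. Kaletha's parameter for $\pi(S,\theta)$ is the parameter of $\theta$, up to a tame character, composed with a tamely ramified $L$-embedding \cite[\S\S5--6]{Kal}. So it has the stated restriction to $P$. By Cotner and Feng \cite[II, Theorem 1.1.1]{CF}, it agrees on inertia with the Fargues--Scholze parameter.
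\end{proof}

A different normalization of the reciprocity map replaces $\chi_\theta$ by its inverse, which affects nothing below.

\section{Coxeter elements}

Color the Dynkin diagram with two colors, so that adjacent vertices have different colors. Let $w=s_1\cdots s_r$ be the product of the simple reflections, those of one color coming first. We use the following classical facts (see \cite[Chapters V and VI]{Bou} and \cite[\S4]{Sp}).
\begin{itemize}
\item[(C1)] $(1-w)X=\Z\Phi$. Hence, over an algebraically closed field, $T^w=Z$ and the map $y\mapsto y\,w(y)^{-1}$ is surjective on $T$. It is bijective on $T[m]$ when $m$ is prime to $f$.
\item[(C2)] The centralizer of $w$ in $W$ is $\langle w\rangle$, and $w^a$ is conjugate to $w$ when $a$ is prime to $h$.
\item[(C3)] In characteristic zero, every primitive $h$-th root of unity is an eigenvalue of $w$, and the corresponding eigenvectors have trivial stabilizer in $W$.
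\item[(C4)] $|\Phi|=rh$, and $h$ is the largest degree of $W$.
\end{itemize}

\begin{lemm}\label{subsystem}
Let $\Psi\subset\Phi$ be a root subsystem, not necessarily closed. If $w\in W(\Psi)$, then $\Psi=\Phi$.
\end{lemm}
\begin{proof}
Let $\Psi_i$ be the irreducible components of $\Psi$, with ranks $r_i$ and Coxeter numbers $h_i$. As $w$ fixes no nonzero vector, $\sum r_i=r$. Let $v$ be an eigenvector of $w$ whose eigenvalue $\zeta$ has order $h$. By (C3), $v$ is orthogonal to no root. So its projection to the span of $\Psi_i$ is nonzero, and it is a $\zeta$-eigenvector of an element of $W(\Psi_i)$. Some basic invariant of $W(\Psi_i)$ does not vanish on this projection, and its degree is then divisible by $h$. Thus $h_i\geq h$, and $|\Psi|=\sum r_ih_i\geq rh=|\Phi|$.
\end{proof}

\begin{lemm}\label{regular}
Let $Y=\Hom(X,\Z)$. If $v\in Y\otimes\overline{\F}_p$ is an eigenvector of $w$ whose eigenvalue has order $h$, then its stabilizer $W'$ in $W$ is trivial.
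\end{lemm}
\begin{proof}
The group $W'$ is normalized by $w$. Let $R$ be the ring of Witt vectors of $\overline{\F}_p$. Since $p\nmid|W|$, the module $(Y\otimes R)^{W'}$ is a $w$-stable direct summand of $Y\otimes R$ with reduction $(Y\otimes\overline{\F}_p)^{W'}$, and $w$ is diagonalizable on it. It therefore contains an eigenvector whose eigenvalue has order $h$. Now apply (C3).
\end{proof}

Let $\Tits\subset N(\Z)$ be the Tits group \cite{Ti66}. It is generated by the elements $\dot s_\alpha=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$, for $\alpha$ simple, and is an extension of $W$ by $T[2]$. The involution $C$ fixes it pointwise, so its reduction modulo $\ell$ lies in every $H^\pm(Q)$.

Put $\dot w=\dot s_1\cdots\dot s_r$ and $z=\prod_{\alpha>0}\alpha^\vee(-1)\in Z(\Z)$. The root systems listed in \eqref{star} are exactly those with $z=1$. Hence \eqref{star} says that $z^{(q-1)/2}=1$. If $h$ is even, then $(s_1\cdots s_r)^{h/2}$ is a reduced expression for the longest element $w_0$, so $\dot w^{h/2}$ is the canonical lift $\dot w_0$. One has $\dot w_0^2=z$ \cite[\S5]{AV}, and by the braid relations $\dot w_0$ is central in $\Tits$ when $w_0=-1$.

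\begin{lemm}\label{tits}
If \eqref{star} holds, then $\dot w^q$ is conjugate to $\dot w$ in $\Tits$.
\end{lemm}
\begin{proof}
By (C2) there are $g\in\Tits$ and $e\in T[2]$ with $g\dot wg^{-1}=e\dot w^q$. By (C1), applied to the conjugate $w^q$ of $w$, there is $y\in T(\C)$ with $y\dot w^qy^{-1}=e\dot w^q$. Then $y^{-1}g$ conjugates $\dot w$ to $\dot w^q$, and it is enough to have $y\in T[2]$. If $f$ is odd, (C1) lets us choose such a $y$.

Suppose that $-1\in W$. Taking $(h/2)$-th powers, we see that $y^{-1}g$ conjugates $\dot w_0$ to $\dot w_0^q$. Since $g$ commutes with $\dot w_0$ and $\dot w_0$ inverts $T$, this gives $y^{-2}\dot w_0=\dot w_0^q=z^{(q-1)/2}\dot w_0$. So $y^2=1$.

There remain the types $A_r$ and $D_r$ with $r\geq3$ odd. The pinned diagram involution preserves the coloring, and its fixed subgroup is $\Sp_{r+1}$ or $\Spin_{2r-1}$ respectively. This subgroup is simply connected, has Coxeter number $h$, and has $-1$ in its Weyl group. Its Tits generators are the products of the $\dot s_\alpha$ over the orbits of the involution. So its Tits group lies in $\Tits$, and it has the same elements $\dot w$ and $z=\dot w^h$. The previous case applies to it.
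\end{proof}

\section{Representations of Coxeter type}

Let $L$ be $\overline{\Q}_\ell$ or $\overline{\F}_\ell$. Since $p$ is odd, $W$ acts faithfully on $T[n]\subset T(L)$. In particular no root is trivial on $T[n]$. Hence the centralizer of $T[n]$ in $H(L)$ is $T(L)$, and its normalizer is $N(L)$. The same is true in $H_\ad$.

\begin{defi}\label{cox}
A continuous homomorphism $\rho:\pi_1\to H(L)$ is of \emph{Coxeter type of order $n$} if, after conjugation, $\rho(P)=T[n]$ and the image of $\rho(I)$ in $W$ is $\langle w\rangle$.
\end{defi}

The first condition implies that $\rho(D)\subset N(L)$, so the second one makes sense.

\begin{lemm}\label{reduction}
Let $\rho:\pi_1\to H(\overline{\Q}_\ell)$ be of Coxeter type of order $n$ and defined over a finite extension of $\Q_\ell$. Then a conjugate of $\rho$ takes values in $H(\overline{\Z}_\ell)$ and has a reduction $\rb$ of Coxeter type of order $n$.
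\end{lemm}
\begin{proof}
Put $\rho$ in the form of Definition \ref{cox}, with values in $H(M)$ for a finite extension $M/\Q_\ell$. The image is compact and $H$ is simply connected, so the image fixes a vertex of the building of $H(M)$. Every root takes on $T[n]$ a value that is not $1$ in the residue field. Therefore the fixed set of $T[n]$ is the apartment of $T$ \cite[3.6.1]{Ti79}, and the vertex lies in this apartment. After a finite extension of $M$, an element of $T(M)$ moves it to the origin. Conjugating by this element puts the image in $H(\mathcal{O}_M)$, and changes neither $\rho(P)$ nor the image of $\rho(I)$ in $W$. Finally, reduction is bijective on $T[n]$.
\end{proof}

\section{Galois representations with large image}

The local condition of the previous section determines the global image, up to the size of the field. To prove this we use the following theorem of Larsen and Pink \cite[Theorem 0.5]{LP}.

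\begin{theo}\label{lp}
There is a constructible family of proper closed subgroups of the geometric fibers of $H_\ad$ over $\Z$, depending only on $\Phi$, with the following property. If a finite subgroup $\Delta\subset H_\ad(\overline{\F}_\ell)$ lies in no member of the family, then there is an endomorphism $F$ of $H_{\ad,\overline{\F}_\ell}$, some power of which is a standard Frobenius map, such that
\[
[H_\ad^F,H_\ad^F]\subset\Delta\subset H_\ad^F .
\]
\end{theo}

\begin{theo}\label{large}
There is a constant $n_0$, depending only on $\Phi$, with the following property. Let $n\geq n_0$, let $\ell\neq p$, and let $\rb:\pi_1\to H(\overline{\F}_\ell)$ be of Coxeter type of order $n$. Then there are a sign $\varepsilon$ and a power $Q$ of $\ell$, with $Q\equiv\varepsilon\bmod n$, such that after conjugation:
\begin{enumerate}
\item $\rb(\pig)=H^\varepsilon(Q)$;
\item if \eqref{star} holds, then $\rb(\pi_1)\subset H^\varepsilon(Q)\cdot Z(\overline{\F}_\ell)$.
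\end{enumerate}
\end{theo}

\begin{proof}
Put $\rb$ in the form of Definition \ref{cox}. Let $\Delta$ be the image of $\pig$ in $H_\ad(\overline{\F}_\ell)$, and let $T_\ad$ be the image of $T$. As $p\nmid f$, the image of $P$ is $T_\ad[n]$. The affine line over $\overline{\F}_p$ has no nontrivial connected tame cover. Hence $\Delta$ is generated by the $\Delta$-conjugates of $T_\ad[n]$, and likewise $\rb(\pig)$ is generated by $p$-elements. We go through the possibilities left by Theorem \ref{lp}.

\subsection{Image in a proper algebraic subgroup}

Suppose that $\Delta$ lies in a member $J$ of the family, which we give its reduced structure. The groups $J\cap T_\ad$ also form a constructible family, so their number of components is at most a constant $c$ depending only on $\Phi$. If $\dim(J\cap T_\ad)<r$, then $J$ contains at most $cn^{r-1}$ points of $T_\ad[n]$. Taking $n_0>c$, we get $T_\ad\subset J^\circ$.

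The normal subgroup $J^\circ$ then contains all the $\Delta$-conjugates of $T_\ad[n]$, so $\Delta\subset J^\circ$. In particular, $J^\circ$ contains a representative of $w$, coming from $I$.

If $J^\circ$ is not reductive, it lies in a proper parabolic subgroup by the theorem of Borel and Tits \cite{BT}. That subgroup contains $T_\ad$, so $w$ lies in the Weyl group of a proper Levi subgroup. If $J^\circ$ is reductive, its roots form a proper subsystem $\Psi$ of $\Phi$, and $w\in W(\Psi)$. Both conclusions contradict Lemma \ref{subsystem}. Since $\Psi$ may be empty or not closed, this includes the normalizer of the torus and the special subgroups in characteristics $2$ and $3$.

\subsection{The form of the Frobenius map}

We now have an endomorphism $F$ as in Theorem \ref{lp}, and we lift it to $H$. It fixes $T_\ad[n]$ pointwise, so it preserves the centralizer $T_\ad$. Hence it preserves $T$, and its action $F^*$ on $X$ satisfies $F^*\equiv1\bmod n$.

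By the classification of these endomorphisms \cite[\S11]{St68}, we have $F^*=\ell^k\gamma$, where $\gamma$ belongs to a finite set depending only on $\Phi$. This set consists of the automorphisms of $\Phi$ and, in types $B_2$, $F_4$ and $G_2$, the products of the special isogeny with elements of $W$. The congruence shows that $\gamma$ is scalar modulo $n$. If $n_0$ is large, $\gamma$ is therefore an integer scalar. The elements coming from a special isogeny multiply lengths by $\sqrt2$ or $\sqrt3$, so they are excluded, and $\gamma=\varepsilon\in\{\pm1\}$. With $Q=\ell^k$ we obtain $Q\equiv\varepsilon\bmod n$. Also $Q>1$, so $Q\geq n-1$.

The isogenies $F$ and $F^\varepsilon_Q$ agree on $T$. Hence $F=\Int(y)\circ F^\varepsilon_Q$ for some $y\in T$. By Lang's theorem for $T$, after conjugating $\rb$ by an element of $T$ we may assume that $F=F_Q^\varepsilon$. This preserves the form of Definition \ref{cox}.

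For $n_0$ large, $H^F=H^\varepsilon(Q)$ is perfect. Its image in $H_\ad^F$ is the derived subgroup, which has index dividing $f$. Since $\rb(\pig)$ is generated by $p$-elements and $p\nmid f$, it lies in $H^FZ$, and then in $H^F$. On the other hand $\rb(\pig)Z\supset H^F$, and taking derived subgroups gives $\rb(\pig)\supset H^F$. This proves i).

\subsection{The field of constants}

Assume \eqref{star}. Choose $\tau\in I$ such that $a=\rb(\tau)$ represents $w$. Let $\sigma\in D$ be an arithmetic Frobenius and put $b=\rb(\sigma)\in N$. Since $\infty$ is a rational point, $\sigma$ and $\pig$ generate $\pi_1$ topologically. So we must show that $b\in H^FZ$.

The tame relation gives $bab^{-1}\in T[n]\,a^q$. By (C1) for $w^q$, we can multiply $\sigma$ by an element of $P$ so that $bab^{-1}=a^q$.

By (C1) again, $a=y\dot wy^{-1}$ for some $y\in T$. Both $a$ and $\dot w$ are fixed by $F$, so $y^{-1}F(y)\in T^w=Z$. Thus $y$ normalizes $H^F$. By Lemma \ref{tits} there is $g\in\Tits$ with $g\dot wg^{-1}=\dot w^q$. Then $b_1=ygy^{-1}$ belongs to $N\cap H^F$ and satisfies $b_1ab_1^{-1}=a^q$.

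The element $b_1^{-1}b\in N$ centralizes $a$. By (C2) it lies in $\langle a\rangle T^w=\langle a\rangle Z$. Hence $b\in H^FZ$, which proves ii).
\end{proof}

\section{Automorphic representations ramified at one place}

It remains to construct representations of Coxeter type. We first choose a torus, then a character, and then globalize the resulting supercuspidal representation.

By (C2) there is $u\in W$ with $uwu^{-1}=w^q$. Let $d$ be its order, so that $q^d\equiv1\bmod h$. Put
\[
E=\F_{q^d}((\varpi)),\qquad\varpi^h=1/t .
\]
The group $\Gamma=\Gal(E/K_\infty)=\mu_h\rtimes\Z/d\Z$ has order prime to $p$. Define $\psi:\Gamma\to W$ by sending a generator of $\mu_h$ to $w$, and the Frobenius that fixes $\varpi$ to $u$.

\begin{lemm}\label{torus}
There is an anisotropic maximal torus $S\subset G_{K_\infty}$, with Galois action $\psi$, such that
\[
S(K_\infty)G_{x,s/2}\cap G(\F_q[t])=\{1\}\qquad\text{for all large }s.
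\]
\end{lemm}
\begin{proof}
Twist the split maximal torus of the simply connected cover of $G$ by $\psi$, and choose a strongly regular $K_\infty$-point of the twist. Its conjugacy class is defined over $K_\infty$, so it has a rational point by Steinberg's cross-section \cite{St65}. The centralizer of this point gives a maximal torus $S$ of $G_{K_\infty}$ with Galois action $\psi$. It is anisotropic because $w$ has no nonzero fixed vector.

Let $U$ be the stabilizer of $x$ in $G(K_\infty)$. It is compact and open, and it contains $S(K_\infty)$. The group $U\cap G(\F_q[t])$ is finite, because $G(\F_q[t])$ is discrete. For each $\delta\neq1$ in this finite group, the condition $g^{-1}\delta g\in S$ defines a proper closed subset of $G$, because $G$ is adjoint. As $U$ is Zariski dense, we can replace $S$ by a $U$-conjugate so that $S(K_\infty)\cap G(\F_q[t])=\{1\}$. The subgroups $S(K_\infty)G_{x,s/2}$ of $U$ decrease to $S(K_\infty)$ as $s$ grows, and the lemma follows.
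\end{proof}

\begin{lemm}\label{character}
For every $n$ there are generic characters $\theta$ of $S(K_\infty)$, of arbitrarily large depth, such that $\chi_\theta(U_E^1)=T[n]$.
\end{lemm}
\begin{proof}
The Artin--Hasse exponential gives a $\Gamma$-equivariant isomorphism
\[
U^1_E\simeq\prod_{m\geq1,\ p\nmid m}M_m .
\]
Here $M_m$ is the ring of Witt vectors $\Witt(\F_{q^d})$, on which Frobenius acts in the usual way and $\zeta\in\mu_h$ acts by $[\zeta]^m$. The projection to $M_m/pM_m$ is surjective on $U^m_E$ and trivial on $U_E^{m+1}$.

The sum of the $M_m$ over a complete set of residues modulo $h$ is isomorphic to the $\Gamma$-Galois algebra $\Witt(\F_{q^d})[\xi]/(\xi^h-1)$ over $\Witt(\F_q)$. By the normal basis theorem it is free over $\Z_p[\Gamma]$. There is therefore an equivariant surjection $\chi_0:U_E^1\to T[n]$ that factors through finitely many of the $M_m$.

Let $m$ be prime to $hp$, larger than the indices just used, and so large that $\chi_0$ is trivial on $U_E^m$. The representation $(M_m/pM_m)\otimes_{\F_p}\overline{\F}_p$ is a sum of representations induced from faithful characters of $\mu_h$. Every faithful character occurs in $T[p]\otimes\overline{\F}_p$, by (C3). By Frobenius reciprocity there is a nonzero equivariant map $\chi_1:M_m/pM_m\to T[p]$. The product $\chi=\chi_0\chi_1$ is equivariant and has image $T[n]$. It is nontrivial on $U^m_E$ and trivial on $U_E^{m+1}$.

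We may view $\chi$ as a $\Gamma$-invariant character of the pro-$p$ group $X\otimes U^1_E\subset S(E)$. Since $p\nmid|\Gamma|$, it is the composite of the norm with a character of $(X\otimes U_E^1)^\Gamma=S(K_\infty)_{0+}$. Let $\theta$ be any extension of that character to $S(K_\infty)$. Then $\chi_\theta=\chi$. The norm maps $X\otimes U_E^i$ onto $S(K_\infty)_{i/h}$ for $i\ge1$, so $\theta$ has depth $m/h$.

The element representing $\theta$ lies in $(X^*(S)\otimes E)^\Gamma$ and has the form $\varpi^{-m}v+\cdots$, with $v\neq0$. Invariance under $\mu_h$ makes $v$ an eigenvector of $w$. Its eigenvalue has order $h$, because $m$ is prime to $h$. By Lemma \ref{regular}, $\theta$ is generic.
\end{proof}

We globalize with a Poincar\'e series, as in \cite{KLS} and \cite{GL}. Since the depth is at our disposal, no auxiliary level is needed.

\begin{prop}\label{global}
For every $n$ there is a cuspidal automorphic representation $\Pi$ of $G$ over $K$, unramified at all finite places, such that $\rho_{\Pi,\iota}$ is of Coxeter type of order $n$ for every $\ell\neq p$ and every $\iota$.
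\end{prop}
\begin{proof}
Choose $\theta$ as in Lemma \ref{character}, of depth $s$ large enough for Lemma \ref{torus}. By Theorem \ref{toral} i), $\pi(S,\theta)$ has a matrix coefficient $\phi_\infty$ supported in $S(K_\infty)G_{x,s/2}$, with $\phi_\infty(1)=1$. Let $\phi$ be the product of $\phi_\infty$ with the characteristic function of $\prod_{v\neq\infty}G(\mathcal{O}_v)$, and put
\[
P_\phi(g)=\sum_{\gamma\in G(K)}\phi(\gamma g).
\]
This function is compactly supported modulo $G(K)$ and right invariant under $\prod_{v\neq\infty}G(\mathcal{O}_v)$. It is cuspidal because $\phi_\infty$ is a supercuspidal matrix coefficient, and it is $\pi(S,\theta)$-isotypic under $G(K_\infty)$. By Lemma \ref{torus},
\[
P_\phi(1)=\sum_{\gamma\in G(\F_q[t])}\phi_\infty(\gamma)=1 .
\]
So there is a cuspidal $\Pi$, unramified at all finite places, with $\Pi_\infty\simeq\pi(S,\theta)$.

Let $\rho=\rho_{\Pi,\iota}$. The group $\rho(P)$ is finite, so semisimplifying at $\infty$ does not change the conjugacy class of $\rho|_P$. By Theorems \ref{laf} and \ref{toral}, we may assume that $\rho|_P$ is given by $\iota\chi_\theta$. Then $\rho(P)=T[n]$. For $g\in D$, the equivariance of $\chi_\theta$ shows that $\rho(g)$ acts on $T[n]$ as $\psi(g)$ does. Since $W$ acts faithfully on $T[n]$, the image of $\rho(I)$ in $W$ is $\psi(\mu_h)=\langle w\rangle$.
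\end{proof}

For $n\geq n_0$ the representation $\Pi$ has no exceptional primes: by Lemma \ref{reduction}, Theorem \ref{large} applies to the reduction of $\rho_{\Pi,\iota}$ for every $\ell\neq p$. This gives the main result.

\begin{theo}\label{main}
Let $\Phi$ be an irreducible root system, and let $q$ be a power of a prime $p\nmid|W|$ such that \eqref{star} holds. Let $\ell\neq p$ be a prime. There are infinitely many powers $Q$ of $\ell$, each congruent to a sign $\varepsilon$ modulo $p$, such that $H^\varepsilon(Q)$ and its simple quotient are Galois groups of regular extensions of $\F_q(t)$ ramified only at $\infty$.

If $-1\in W$, or if $\ell$ has odd order modulo $p$, the simple quotient is the Chevalley group $\Phi(Q)$.
\end{theo}
\begin{proof}
Take $n\geq n_0$ and $\Pi$ as in Proposition \ref{global}, and let $\rb$ be the reduction given by Lemma \ref{reduction}. By Theorem \ref{large}, $\rb(\pig)=H^\varepsilon(Q)$, and an element of $\pi_1$ of degree one maps into $H^\varepsilon(Q)z_0$ for some $z_0\in Z(\overline{\F}_\ell)$. The homomorphism
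\[
g\longmapsto\rb(g)\,z_0^{-\deg g}
\]
maps both $\pi_1$ and $\pig$ onto $H^\varepsilon(Q)$. Its kernel defines the first extension, and dividing by the center gives the second. Since $Q\geq n-1$ and $n$ is arbitrary, infinitely many $Q$ occur. If $\ell$ has odd order modulo $p$, the congruence $Q\equiv\varepsilon\bmod p$ forces $\varepsilon=1$.
\end{proof}

If $\ell$ is allowed to vary, the exponent can be fixed. The last step of the next proof is an argument of Dieulefait and Wiese \cite{DW}.

\begin{theo}\label{horiz}
Let $\Phi$ and $q$ be as in Theorem \ref{main}, and let $k$ divide $p^j(p-1)/2$ for some $j\geq0$. For all $\ell$ in a set of primes of positive density, $\ell^k$ is congruent to a sign $\varepsilon$ modulo $p$, and $H^\varepsilon(\ell^k)$ is the Galois group of a regular extension of $\F_q(t)$ ramified only at $\infty$.
\end{theo}
\begin{proof}
Take $n>p^j$ large and $\Pi$ as in Proposition \ref{global}. For a finite place $v$, let $a_v$ be the trace of the Satake parameter of $\Pi_v$ in the adjoint representation. The space of cusp forms of a given level is finite-dimensional and defined over $\Q$, so the $a_v$ generate a number field $M$. Each prime $\lambda\nmid p$ of $M$ is induced by some $\iota$. Let $Q_\lambda$ and $\varepsilon_\lambda$ be the invariants that Theorem \ref{large} attaches to the reduction of $\rho_{\Pi,\iota}$.

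We claim that, for $Q$ large, the values of $\Tr\Ad$ on $H^\varepsilon(Q)$ generate $\F_Q$. They lie in $\F_Q$, because $\Tr\Ad(F_Q^\varepsilon g)=(\Tr\Ad g)^Q$. On the subgroup $T[Q-\varepsilon]$ the trace is the nonconstant Laurent polynomial $r+\sum_{\alpha\in\Phi}\alpha$. It takes each value at most $c'(Q-\varepsilon)^{r-1}$ times, with $c'$ depending only on $\Phi$. So it takes at least $(Q-1)/c'>\sqrt Q$ values, which proves the claim.

By Chebotarev's theorem for $K$, the reductions of the $a_v$ modulo $\lambda$ therefore generate $\F_{Q_\lambda}$. For all but finitely many $\lambda$ they also generate the residue field of $\lambda$. For these $\lambda$, $Q_\lambda$ is the norm of $\lambda$.

Choose such a $\lambda$ above a prime that is unramified in $M$ and is a primitive root modulo $n$. Since $Q_\lambda\equiv\pm1\bmod n$, the residue degree of $\lambda$ is divisible by $p^j(p-1)/2$, and hence by $k$. So a Frobenius element acts on the embeddings of $M$ with a cycle of length divisible by $k$. A suitable power of it has a cycle of length exactly $k$. By Chebotarev's theorem for the Galois closure of $M$, a set of primes $\ell$ of positive density have a prime $\lambda'$ of degree $k$ above them. For all but finitely many of these, $Q_{\lambda'}=\ell^k$, and we conclude as in Theorem \ref{main}.
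\end{proof}

\begin{rema}
Theorem \ref{main} holds with $\A^1_{\F_q}$ replaced by any smooth geometrically connected affine curve over $\F_q$. Indeed, such a curve has a finite separable map to $\A^1$, of some degree $e$, and for large $Q$ the group $H^\varepsilon(Q)$ has no proper subgroup of index at most $e$. So the pulled back cover remains geometrically connected.
\end{rema}

\begin{rema}
Condition \eqref{star} was used only to control the field of constants. If it fails, Proposition \ref{global} and Theorem \ref{large} i) still give Galois extensions of $\F_q(t)$, ramified only at $\infty$, whose geometric Galois group is the simple quotient of $H^\varepsilon(Q)$. Applying Theorem \ref{large} ii) over $\F_{q^2}$ shows that their field of constants is $\F_q$ or $\F_{q^2}$.
\end{rema}

\end{document}
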